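# A short proof of Schlag's stable manifold theorem for the cubic NLS in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Schlag's stable manifold theorem for the ground state of the focusing cubic NLS in $\mathbb R^3$, under the original hypotheses and including the $t^{-3/2}$ pointwise decay. We prescribe the limiting soliton instead of the initial one. The nonlinear argument then becomes one contraction, in one norm, around one time-independent operator. The linear estimate it needs is derived from free decay by an elementary lemma on Volterra equations.

## 1. Introduction

### The theorem

Consider
$$i\partial_t\psi+\Delta\psi=-|\psi|^2\psi,\qquad x\in\mathbb R^3. \tag{1}$$
Let $Q$ be the positive radial Schwartz solution of $-\Delta Q+Q=Q^3$, and put $\phi(x,\alpha)=\alpha Q(\alpha x)$. A path $\pi=(\gamma,v,D,\alpha)$ in $\mathbb R^8$ defines the modulated soliton
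$$W(t,x)=e^{i\left(v(t)\cdot x-\int_0^t(|v|^2-\alpha^2)\,ds+\gamma(t)\right)}\,\phi\Big(x-2\int_0^t v\,ds-D(t),\ \alpha(t)\Big). \tag{2}$$
Let $\Sigma=H^1\cap W^{1,1}$, $\mathcal B_\delta=\{f:\|f\|_\Sigma<\delta\}$, and
$$\mathcal H=\begin{pmatrix}-\Delta+1-2Q^2&-Q^2\\ Q^2&\Delta-1+2Q^2\end{pmatrix}.$$
Schlag's spectral conditions, with resonances defined as in [S, §4], are as follows.

**(H)** $\mathcal H$ has no eigenvalue in $(-\infty,-1]\cup[1,\infty)$. The equations $\mathcal Hf=\pm f$ have no nonzero solution with $\langle x\rangle^{-s}f\in L^2$ for all $s>1/2$.

Implicit constants below may depend on $\alpha_0$, but not on $\delta$. The main theorem is [S, Theorem 1].

**Theorem A.** *Assume (H) and fix $\alpha_0>0$. There are a real subspace $\mathcal S\subset L^2$ of codimension nine and, for all small $\delta>0$, a map $\Phi:\mathcal B_\delta\cap\mathcal S\to\Sigma$ with*
$$\|\Phi(R_0)\|_\Sigma\lesssim\|R_0\|_\Sigma^2,\qquad \|\Phi(R_0)-\Phi(\tilde R_0)\|_\Sigma\lesssim\delta\|R_0-\tilde R_0\|_\Sigma, \tag{3}$$
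*such that (1) has a solution $\psi\in C([0,\infty);H^1)$ with $\psi(0)=\phi(\cdot,\alpha_0)+R_0+\Phi(R_0)$. It has the form $\psi=W+R$ with a convergent path $\pi$. With $\varepsilon=\|R_0\|_\Sigma$ and some $f_0\in H^1$,*
$$\begin{gathered}\sup_{t\ge0}|\pi(t)-\pi(\infty)|\lesssim\varepsilon^2,\qquad \|R(t)\|_{H^1}\lesssim\varepsilon,\qquad \|R(t)\|_\infty\lesssim\varepsilon\min(t^{-3/5},t^{-3/2}),\\ R(t)=e^{it\Delta}f_0+o_{H^1}(1)\quad\text{as }t\to\infty.\end{gathered} \tag{4}$$

The small-time bound and the topology of scattering are slightly stronger than in [S]. In §7 we also deduce the codimension-one version [S, Theorem 2], together with the normalization $W(0)=\phi(\cdot,\alpha_0)$ used in Schlag's construction.

**Theorem B.** *Assume (H) and fix $\alpha_0>0$. There are a real subspace $\tilde{\mathcal S}\supset\mathcal S$ of codimension one, a Schwartz function $e_+\notin\tilde{\mathcal S}$ and, for small $\delta$, a function $h:\mathcal B_\delta\cap\tilde{\mathcal S}\to\mathbb R$ with*
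$$|h(r)|\lesssim\|r\|_\Sigma^2,\qquad |h(r)-h(\tilde r)|\lesssim\delta\|r-\tilde r\|_{H^1},$$
*such that the solution with data $\phi(\cdot,\alpha_0)+r+h(r)e_+$ exists for $t\ge0$ and satisfies (4) with $\varepsilon=\|r\|_\Sigma$. Moreover $|\pi(0)-(0,0,0,\alpha_0)|\lesssim\varepsilon$. If $r\in\mathcal S$, then $\pi(0)=(0,0,0,\alpha_0)$.*

### Earlier proofs

Schlag [S] first proves $L^2$, $L^1\to L^\infty$ and Strichartz estimates for $e^{it\mathcal H}$. He then runs an iteration in which the reference operator changes with the iterate. It preserves a ball in a strong norm and contracts only in a weaker one.

Beceanu constructed the centre-stable manifold in $H^1\cap|x|^{-1}L^2$ [B1], and then in the critical space $\dot H^{1/2}$ [B2]. The proof in [B2] also uses two norms, and it rests on endpoint Strichartz estimates for a time-dependent matrix operator (see also [B3]). The shortest treatment I know is that of Nakanishi and Schlag [NS, §7 and appendix], which follows this method for radial $H^1$ data. These last two results allow less localized data than Theorem A, but do not give its pointwise decay.

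### What is new

The contribution is the proof of Theorem A in §§2–6. It makes three simplifications.

1. **The limiting soliton is fixed.** Solutions with the same initial parameters generally approach solitons with different frequencies and velocities. Their difference then loses a power of $t$, which is the reason for the second norm. Theorem A lets $\Phi$ correct the data in all nine missing directions. We use this freedom to make every solution approach the same soliton, by integrating the modulation equations from $t=\infty$.
2. **The spectral conditions are used only to invert one Volterra operator.** This replaces the spectral representation of $e^{it\mathcal H}$, the Born series, the threshold expansions and Kato smoothing.
3. **One pair of function spaces handles all estimates.** It gives the $H^1$ bound, the $L^\infty$ decay and scattering together. Theorem A needs no Strichartz estimate.

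The individual tools have precedents. Modulation with symplectic orthogonality comes from [W, SW, BP]. Prescribing parameters at infinity is familiar from multi-soliton constructions such as [CMM]. The unstable mode is treated by the Lyapunov–Perron formula, as in [S]. The use of Wiener inversion for Schrödinger flows, with a finite-rank shift of the eigenvalues, follows Beceanu [B3].

### External input

Let $L_-=-\Delta+1-Q^2$ and $L_+=-\Delta+1-3Q^2$. Besides textbook analysis and the decay of $e^{it\Delta}$, the proof of Theorem A uses only the following fact about $Q$.

**(G)** Below $1$, the spectrum of $L_-$ consists of the simple eigenvalue $0$, with eigenfunction $Q$. Below $1$, the spectrum of $L_+$ consists of one simple negative eigenvalue and the eigenvalue $0$, with eigenspace $\operatorname{span}\{\partial_jQ\}$.

The part concerning $(-\infty,0]$ is classical [W, Kw]. The absence of eigenvalues in $(0,1)$ is also an external input in [S, §4], where it rests on numerics. It has since been proved by Costin, Huang and Schlag [CHS] for radial functions, and by Li and Yang [LY] in general. For the verification of (H), see [MS], [K] and the references in [K]. We keep (H) as a hypothesis, as in [S].

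By scaling, we take $\alpha_0=1$ from now on.

## 2. The nine discrete modes

Put $\psi=e^{it}u$. Then (1) becomes
$$\dot u=\mathcal F(u):=Au+i|u|^2u,\qquad A=i(\Delta-1).$$
For $p=(\theta,y,\omega,v)\in\mathbb R\times\mathbb R^3\times\mathbb R\times\mathbb R^3$ with $\omega,v$ small, set
$$Q_p=e^{i(\theta+v\cdot x)}\phi(x-y,\alpha),\qquad \alpha^2=1+\omega+|v|^2,\qquad Np=(\omega,2v,0,0).$$
The matrix $N$ satisfies $N^2=0$, and the exact solitons are $u(t)=Q_{p+tNp}$. The map $p\mapsto Q_p$ is smooth with values in the Schwartz class. Denote its first and second derivatives by $Z_p$ and $Z'_p$. Let
$$\mathcal L_pw=\mathcal F'(Q_p)w=Aw+i(2|Q_p|^2w+Q_p^2\bar w).$$
At $p=0$ we write $\mathcal L=A+V$, where $Vw=iQ^2(2w+\bar w)$.

The soliton equation reads $\mathcal F(Q_p)=Z_pNp$. Differentiating it in a direction $c\in\mathbb R^8$ gives
$$\mathcal L_pZ_pc=Z_pNc+Z'_p(Np,c). \tag{5}$$
With $\Omega(f,g)=\operatorname{Im}\int\bar fg$, the form $\Omega(f,\mathcal L_pg)$ is symmetric. Therefore
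$$\Omega(\mathcal L_pf,g)=-\Omega(f,\mathcal L_pg). \tag{6}$$

We complexify real-linear operators by identifying $w$ with $(w,\bar w)$. Then $\mathcal L$ becomes $-i\mathcal H$, and $\operatorname{spec}A=\{i\lambda:\lambda\in\mathbb R,\ |\lambda|\ge1\}$. In the equivalent coordinates $w=a+ib$, we have $\mathcal L(a,b)=(L_-b,-L_+a)$.

The next proof condenses a counting argument of Perelman [P] and Schlag [S].

**Lemma 1.** *There are $\sigma>0$ and Schwartz functions $e_\pm$ with $\mathcal Le_\pm=\pm\sigma e_\pm$ and $\Omega(e_+,e_-)\ne0$. The only eigenvalues of $\mathcal L$ outside $\operatorname{spec}A$ are $\pm\sigma$ and $0$. Their eigenspaces are spanned by $e_\pm$ and by $iQ,\partial_jQ$, respectively.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $Q^\perp$, and let $M=(L_-|_{Q^\perp})^{-1}$. By (G), $0<M\le1$. Consider the self-adjoint operators $H_s=\Pi L_+\Pi+sM$ on $Q^\perp$, for $s\ge0$. By (G) and min-max, their spectrum below $1$ consists of eigenvalues.

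For large $s$ we have $H_s\ge2\sqrt s-2\|Q\|_\infty^2>0$. On the other hand, $a_0=x\cdot\nabla Q+\frac32Q$ lies in $Q^\perp$ and satisfies $L_+a_0=-2Q-Q^3$. Hence $\langle H_0a_0,a_0\rangle=-\frac34\int Q^4<0$. The bottom of the spectrum is continuous in $s$, so $H_{\sigma^2}a=0$ for some $\sigma>0$ and some real $a\ne0$.

Put $b=-L_+a/\sigma$. Then $\Pi b=\sigma Ma$, so $L_-b=\sigma a$. Thus $e_\pm=a\pm ib$ are eigenfunctions, and
$$\Omega(e_+,e_-)=-2\sigma\langle Ma,a\rangle\ne0.$$
The identity $e_+=(\sigma-A)^{-1}Ve_+$ shows first that $e_+$ lies in every $H^n$, and then that it is Schwartz.

Now let $(a,b)$ be any complex eigenvector with eigenvalue $z\notin\operatorname{spec}A$. If $z=0$, apply (G). Otherwise $a\perp Q$, $b=-L_+a/z$, and
$$\Pi L_+a=EMa,\qquad E=-z^2.$$
So $E$ is real, and $E<1$. For distinct $E$, the solution spaces of this equation in $Q^\perp$ are orthogonal for the form $\langle M\cdot,\cdot\rangle$. Every nonzero $a$ in their sum over $E<1$ therefore satisfies
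$$\langle L_+a,a\rangle<\langle Ma,a\rangle\le\|a\|_2^2.$$
By (G), this sum has dimension at most four. The value $E=0$ accounts for three dimensions and $E=-\sigma^2$ for one. So there are no other solutions. ∎

Let
$$T=\operatorname{ran}Z_0=\operatorname{span}_{\mathbb R}\{iQ,\ \partial_jQ,\ Q+x\cdot\nabla Q,\ ix_jQ\}.$$
The form $\Omega$ is nondegenerate on $T$, because
$$\Omega(Q+x\cdot\nabla Q,iQ)=\Omega(\partial_jQ,ix_jQ)=-\tfrac12\|Q\|_2^2$$
and the other pairings vanish. By (5), $\mathcal LT\subset T$ and $\mathcal L^2T=0$. By (6), it follows that $\Omega(T,e_\pm)=0$.

Let $P_0$ be the projection onto $T$ along its $\Omega$-orthogonal complement, and put
$$P_+f=\frac{\Omega(f,e_-)}{\Omega(e_+,e_-)}e_+,\qquad P=P_0+P_+,\qquad \mathcal S=\ker P,\qquad\tilde{\mathcal S}=\ker P_+.$$
These projections have Schwartz kernels, commute with $\mathcal L$, and satisfy $P_0P_+=P_+P_0=0$. The rank of $P$ is nine.

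## 3. Free estimates

Let $U(t)=e^{tA}$, $\rho=\langle x\rangle^{-3}$ and $k(t)=\min(|t|^{-3/5},|t|^{-3/2})$. Define
$$\|f\|_X=\|f\|_{L^{10/3}+L^\infty}+\|\nabla f\|_{L^{10/3}+L^\infty},\qquad Y=W^{1,1}\cap W^{1,10/7}.$$
Then $\Sigma\subset Y$. The free dispersive estimates give
$$\|U(t)f\|_X\lesssim k(t)\|f\|_Y. \tag{7}$$
Sobolev's inequality on unit balls and Hölder's inequality give
$$\|f\|_\infty\lesssim\|f\|_X,\qquad\|\rho f\|_{H^1}\lesssim\|f\|_X,\qquad\|\rho f\|_Y\lesssim\|f\|_{H^1}. \tag{8}$$

Let $\mathcal X\subset C([0,\infty);H^1)$ and $\mathcal Y\subset C([0,\infty);L^2)$ be the spaces with norms
$$\|w\|_{\mathcal X}=\sup_{t>0}\Big(\|w(t)\|_{H^1}+\frac{\|w(t)\|_X}{k(t)}\Big),\qquad\|F\|_{\mathcal Y}=\sup_{t>0}\frac{\|F(t)\|_Y}{k(t)}.$$
The space $\mathcal X$ is complete, and by (8),
$$\|\rho w(t)\|_{H^1}\lesssim\langle t\rangle^{-3/2}\|w\|_{\mathcal X}. \tag{9}$$

**Lemma 2.**

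(a) *Let $f\in\Sigma$, $F\in\mathcal Y$ and $w(t)=U(t)f+\int_0^tU(t-s)F(s)\,ds$. Then $\|w\|_{\mathcal X}\lesssim\|f\|_\Sigma+\|F\|_{\mathcal Y}$, and $U(-t)w(t)$ converges in $H^1$ as $t\to\infty$.*

(b) *Suppose each of $f_1,f_2,f_3$ lies in $\mathcal X$ or in $C_b([0,\infty);H^2)$, and at least one lies in $\mathcal X$. Then $\|f_1f_2f_3\|_{\mathcal Y}$ is bounded by a constant times the product of their norms.*

*Proof.* (a) Since $k(t/2)\lesssim k(t)$,
$$\int_0^tk(t-s)k(s)\,ds\lesssim k(t)\int_0^tk(s)\,ds\lesssim k(t)\min(1,t^{2/5}).$$
With (7), this gives the bound in $X$. Next, $|\langle g,g'\rangle_{H^1}|\lesssim\|g\|_X\|g'\|_Y$. Expanding the square, first with $F$ mollified in $x$, we obtain for each bounded interval $I$
$$\Big\|\int_IU(-s)F(s)\,ds\Big\|_{H^1}^2\lesssim\|F\|_{\mathcal Y}^2\iint_{I\times I}k(s-s')k(s)k(s')\,ds\,ds'.$$
The integral over $(0,\infty)^2$ is at most $C\int_0^\infty k(t)^2\min(1,t^{2/5})\,dt<\infty$. This gives boundedness, continuity and convergence in $H^1$.

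(b) Since $H^1\subset L^2\cap L^5$, Hölder's inequality gives
$$\|g_1g_2g_3\|_{L^1\cap L^{10/7}}\lesssim\|g_1g_2\|_{L^1\cap L^{5/2}}\|g_3\|_{L^{10/3}+L^\infty}\lesssim\|g_1\|_{H^1}\|g_2\|_{H^1}\|g_3\|_{L^{10/3}+L^\infty}.$$
Apply this to the product and to each term of its gradient. Take $g_3$ to be the differentiated factor if that factor comes from $\mathcal X$, and any factor from $\mathcal X$ otherwise. Continuity in $L^2$ follows from $H^1\subset L^6$. ∎

## 4. A Volterra lemma

The following is an operator-valued, weighted form of the Paley–Wiener theorem; see [GLS] for the classical theory. We give a complete proof.

For a complex Banach space $E$, let $C_\beta$ be the space of continuous $g:[0,\infty)\to E$ with norm $\sup_t\langle t\rangle^\beta\|g(t)\|$. Functions of $t$ are extended by zero to $t<0$.

**Lemma 3.** *Let $K:(0,\infty)\to B(E)$ be norm continuous, with $\|K(t)\|\lesssim\langle t\rangle^{-3/2}$. Put $\hat K(z)=\int_0^\infty e^{-zt}K(t)\,dt$. If $I-\hat K(z)$ is invertible whenever $\operatorname{Re}z\ge0$, then $g\mapsto g-K*g$ is invertible on $C_0$ and on $C_{3/2}$.*

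*Proof. Step 1: the operator is bounded below on $C_0$.* Choose $\chi$ whose Fourier transform is in $C_c^\infty(\mathbb R)$ and equals $1$ on $[-1,1]$. Put $\chi_{\tau,a}(t)=ae^{i\tau t}\chi(at)$. Fix $\Lambda$ so large that $\|K-K*\chi_{0,\Lambda}\|_{L^1}\le\frac12$. If $f=g-K*g$, then
$$\|g\|_\infty\lesssim\|f\|_\infty+\|\chi_{0,\Lambda}*g\|_\infty. \tag{10}$$

For each $\tau\in\mathbb R$, the kernel $D_{\tau,a}=K*\chi_{\tau,a}-\hat K(i\tau)\chi_{\tau,a}$ satisfies
$$\|D_{\tau,a}\|_{L^1}\le\int\|K(s)\|\,\|\chi(\cdot-as)-\chi\|_{L^1}\,ds\longrightarrow0\qquad(a\to0).$$
Choose $a=a(\tau)$ so that $\|D_{\tau,a}\|_{L^1}\,\|(I-\hat K(i\tau))^{-1}\|\le\frac12$.

By compactness and a partition of unity, $\chi_{0,\Lambda}$ is a finite sum of Schwartz functions $\varphi_j$, each with Fourier support in an interval $|\tau-\tau_j|<a_j$, where $a_j=a(\tau_j)$. The function $g_j=\varphi_j*g$ satisfies $g_j=\chi_{\tau_j,a_j}*g_j$. Therefore
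$$(I-\hat K(i\tau_j))g_j=\varphi_j*f+D_{\tau_j,a_j}*g_j.$$
Hence $\|g_j\|_\infty\lesssim\|f\|_\infty$, and (10) gives $\|g\|_\infty\lesssim\|f\|_\infty$.

*Step 2: it is invertible on $C_0$.* Step 1 applies to $e^{-bt}K(t)$ for every $b\ge0$. The corresponding operators form a norm-continuous family, and each is bounded below. In such a family, invertibility is both an open and a closed condition. It holds for large $b$ by a Neumann series, and hence for $b=0$.

*Step 3: the weight.* Let $\mu(t)=(1+\nu t)^{3/2}$ with $0<\nu<1$. For $0\le s\le t$, put $b=\nu(t-s)/(1+\nu s)$. Then
$$\mu(t)/\mu(s)-1=(1+b)^{3/2}-1\lesssim b^{1/4}+b^{3/2}.$$
Consequently
$$\int_0^t\|K(t-s)\|\Big(\frac{\mu(t)}{\mu(s)}-1\Big)ds\lesssim\nu^{1/4}\int_0^\infty\langle s\rangle^{-5/4}ds+\nu^{3/2}\int_0^\infty\frac{ds}{(1+\nu s)^{3/2}}\lesssim\nu^{1/4}.$$
So conjugation by $\mu$ changes the operator on $C_0$ by $O(\nu^{1/4})$ in norm. For small $\nu$ the conjugated operator is invertible, which is the assertion for $C_{3/2}$. ∎

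## 5. The linearized equation

**Proposition 4.** *There is a bounded real-linear map $S:(\Sigma\cap\mathcal S)\times\mathcal Y\to\mathcal X$ such that $w=S(f,F)$ satisfies*
$$\dot w=\mathcal Lw+(I-P_0)F,\qquad P_0w=0,\qquad w(0)=f-\int_0^\infty e^{-\sigma s}P_+F(s)\,ds.$$

*Proof.* We move the eigenvalues $0$ and $\sigma$ into the left half-plane by replacing $\mathcal L$ with $\mathcal L-2\sigma P$. On the complexification $E$ of $H^1$, define the bounded operators
$$B=\rho^{-1}(V-2\sigma P)\rho^{-1},\qquad K(t)=\rho U(t)\rho B.$$

*Step 1: Lemma 3 applies.* By (7), (8) and the unitarity of $U(t)$ on $H^1$, we have $\|K(t)\|\lesssim\langle t\rangle^{-3/2}$. For $t>0$, the kernel $t^{-3/2}\rho(x)e^{\pm i|x-y|^2/4t}\rho(y)$ and its $x$-gradient lie in $L^2(\mathbb R^6)$ and depend continuously on $t$. So $K(t)$ is compact and norm continuous. By the Fredholm alternative, it remains to show that $g=\hat K(z)g$ with $\operatorname{Re}z\ge0$ forces $g=0$.

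Put $\zeta=\rho^{-1}g$. The function $(V-2\sigma P)\zeta$ lies in every polynomially weighted $L^2$ space. In the sense of distributions,
$$\zeta=\lim_{\eta\downarrow0}(z+\eta-A)^{-1}(V-2\sigma P)\zeta. \tag{11}$$
Thus $(z-\mathcal L+2\sigma P)\zeta=0$. Applying $P$ gives $(z+2\sigma-\mathcal L)P\zeta=0$. The only eigenvalues of $\mathcal L$ on $\operatorname{ran}P$ are $0$ and $\sigma$. Hence
$$P\zeta=0,\qquad \mathcal L\zeta=z\zeta.$$

If $z\notin\operatorname{spec}A$, then $\zeta\in H^2$ by (11). Lemma 1 gives $\zeta\in\operatorname{ran}P$, so $\zeta=0$.

Otherwise $z=-i\lambda$ with $\lambda$ real and $|\lambda|\ge1$, and $\mathcal H\zeta=\lambda\zeta$. We treat $\lambda=1+\kappa^2$ with $\kappa\ge0$. For $\lambda\le-1$, the two components exchange roles and $i0$ changes sign. Equation (11) reads
$$\zeta_1=(-\Delta-\kappa^2-i0)^{-1}h_1,\qquad\zeta_2=(-\Delta+2+\kappa^2)^{-1}h_2,$$
where $h_1=Q^2(2\zeta_1+\zeta_2)$ and $h_2=Q^2(\zeta_1+2\zeta_2)$. In particular $\zeta_2\in H^2$.

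If $\kappa=0$, then $\zeta_1=(4\pi|x|)^{-1}*h_1=O(\langle x\rangle^{-1})$, and (H) gives $\zeta=0$.

If $\kappa>0$, we use Agmon's argument [A]. Both $\int(\zeta_1\bar h_1+\zeta_2\bar h_2)$ and $\int\zeta_2\bar h_2$ are real. Therefore
$$0=\operatorname{Im}\int\zeta_1\bar h_1=c_\kappa\int_{|\xi|=\kappa}|\hat h_1|^2\,dS,\qquad c_\kappa>0.$$
So the smooth function $\hat h_1$ vanishes on this sphere, and $\hat\zeta_1=\hat h_1/(|\xi|^2-\kappa^2)$ lies in $L^2$. Again (H) gives $\zeta=0$.

*Step 2: construction of $S$.* Define
$$w_0(t)=U(t)f+\int_0^tU(t-s)(I-P)F(s)\,ds,\qquad g=(I-K*)^{-1}\rho w_0,$$
$$w_c(t)=w_0(t)+\int_0^tU(t-s)\rho Bg(s)\,ds.$$
We have $w_0\in\mathcal X$ by Lemma 2, then $g\in C_{3/2}$ by (9) and Lemma 3, and then $\rho Bg\in\mathcal Y$ by (8). Lemma 2 now gives
$$\|w_c\|_{\mathcal X}\lesssim\|f\|_\Sigma+\|F\|_{\mathcal Y}.$$
All these operations preserve the real subspace of pairs $(w,\bar w)$.

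By construction $\rho w_c=g$, so
$$\dot w_c=(\mathcal L-2\sigma P)w_c+(I-P)F.$$
Then $Pw_c$ solves a homogeneous linear ODE with zero initial value, and hence vanishes. Finally, set
$$S(f,F)(t)=w_c(t)-\int_t^\infty e^{\sigma(t-s)}P_+F(s)\,ds.$$
The last term is a multiple of $e_+$ of size $O(\langle t\rangle^{-3/2}\|F\|_{\mathcal Y})$, so it lies in $\mathcal X$. The stated identities follow directly. ∎

For use in §7 only, we note that
$$\|e^{t\mathcal L}(I-P_+)\|_{H^1\to H^1}\lesssim\langle t\rangle\qquad(t\ge0). \tag{12}$$
On $T$ this holds because $\mathcal L^2=0$. For $f\in H^1\cap\mathcal S$, repeat Step 2 with $F=0$, using $C_0$ in place of $C_{3/2}$. Then $\sup_t\|g(t)\|_{H^1}\lesssim\|f\|_{H^1}$, and the formula for $w_c$ gives (12).

## 6. Proof of Theorem A

### The equations

Write $u=Q_{p(t)}+w(t)$ and $m=\dot p-Np$. The equation $\dot u=\mathcal F(u)$ is equivalent to
$$\dot w=\mathcal L_pw+\mathcal N_p(w)-Z_pm,\qquad\mathcal N_p(w)=i(2Q_p|w|^2+\bar Q_pw^2+|w|^2w). \tag{13}$$

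For small $|p|+\|\rho w\|_{H^1}$, define $m(p,w)\in\mathbb R^8$ and $\Gamma(p,w)\in T$ by requiring, for all $c\in\mathbb R^8$,
$$\Omega(Z_pm,Z_pc)-\Omega(w,Z_p'(m,c))=\Omega(\mathcal N_p(w),Z_pc), \tag{14}$$
$$\Omega(\Gamma,Z_0c)=\Omega(w,(Z_0-Z_p)c). \tag{15}$$
Both linear systems are uniquely solvable, since $\Omega$ is nondegenerate on $T$. Equation (14) is the usual modulation equation. Equation (15) is chosen so that
$$P_0w=\Gamma(p,w)\quad\Longleftrightarrow\quad\Omega(w,Z_pc)=0\ \text{ for all }c. \tag{16}$$
Put
$$F(p,w)=(\mathcal L_p-\mathcal L)w+\mathcal N_p(w)-Z_pm(p,w),\qquad J(p)=(I-P)(Q_{p(0)}-Q).$$

Given $R_0\in\mathcal B_\delta\cap\mathcal S$, we solve the system
$$\boxed{\begin{aligned}p(t)&=-\int_t^\infty\big(I+(t-s)N\big)\,m(p(s),w(s))\,ds,\\ w&=S\big(R_0-J(p),F(p,w)\big)+\Gamma(p,w)\end{aligned}} \tag{17}$$
in the Banach space $\mathcal Z=C_b([0,\infty);\mathbb R^8)\times\mathcal X$.

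### The contraction

Call a map defined near $0\in\mathcal Z$ *quadratic* if it vanishes at $0$ and has Lipschitz constant $O(\eta)$ on the ball of radius $\eta$, for all small $\eta$. We check that every nonlinear term in (17) is quadratic.

* **The term $m$.** The matrix in (14) is Lipschitz in $(p,\rho w)\in\mathbb R^8\times H^1$ and has a bounded inverse. The right side is a sum of bounded quadratic and cubic forms in $\rho w$, depending smoothly on $p$. So $m(p,0)=0$, and with $n=\|\rho w\|_{H^1}+\|\rho\tilde w\|_{H^1}$,
$$|m(p,w)-m(\tilde p,\tilde w)|\lesssim n\|\rho(w-\tilde w)\|_{H^1}+n^2|p-\tilde p|.$$
By (9), $\langle t\rangle^3m$ is quadratic with values in $C_b$. Since $\int_0^\infty\langle s\rangle^{-2}ds<\infty$, so is the first right side of (17).

* **The term $F$.** The expression $(\mathcal L_p-\mathcal L)w+\mathcal N_p(w)$ is a linear combination of triple products of $Q$, $Q_p-Q$, $w$ and their conjugates. Each product contains $w$ or $\bar w$ at least once, and $Q$ at most once. By Lemma 2(b) and the bound on $m$, the map $F$ is quadratic with values in $\mathcal Y$.

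* **The term $\Gamma$.** It is bilinear in $Z_0-Z_p$ and $w$, and takes values in $T$. By (9), it is quadratic with values in $\mathcal X$.

* **The term $J$.** It is smooth in $p(0)$, and $(I-P)Z_0=0$. So it is quadratic with values in $\Sigma\cap\mathcal S$.

Thus the right side of (17) is $(0,S(R_0,0))$ plus a quadratic map independent of $R_0$. For small $\delta$, it is a $\frac12$-contraction of the closed ball of radius $2\|S\|\delta$. Its fixed point is Lipschitz in $R_0$ and vanishes at $R_0=0$. In particular,
$$\|w\|_{\mathcal X}\lesssim\varepsilon,\qquad|m(t)|\lesssim\varepsilon^2\langle t\rangle^{-3},\qquad|p(t)|\lesssim\varepsilon^2\langle t\rangle^{-1}. \tag{18}$$

By (17), $u=Q_p+w$ has initial value $Q+R_0+\Phi(R_0)$, where
$$\Phi(R_0)=P(Q_{p(0)}-Q)+\Gamma(p(0),w(0))-\int_0^\infty e^{-\sigma s}P_+F(s)\,ds\ \in\operatorname{ran}P.$$
Substituting the first line of (17) for $p(0)$ shows that $\Phi$ is a quadratic map evaluated at the fixed point. This proves (3).

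### The fixed point solves NLS

The first line of (17) gives $p\in C^1$ and $\dot p=Np+m$. Write the second line as $w=w_1+\Gamma$. Since $P_0w_1=0$, (16) gives
$$\Omega(w,Z_pc)=0\qquad\text{for all }c\text{ and all }t\ge0. \tag{19}$$
Now $w_1\in C^1_tH^{-1}$, and (19) is an invertible linear system for $\Gamma\in T$ in terms of $w_1$ and $p$. Hence $\Gamma$ is $C^1$ in time.

By Proposition 4, the error in (13) is
$$\mathcal E:=\dot w-\mathcal Lw-F=\dot\Gamma-\mathcal L\Gamma-P_0F\in T.$$
Differentiating (19), we get
$$0=\Omega\big(\mathcal E+\mathcal L_pw+\mathcal N_p(w)-Z_pm,\ Z_pc\big)+\Omega\big(w,Z_p'(Np+m,c)\big).$$
By (5), (6) and (19), $\Omega(\mathcal L_pw,Z_pc)=-\Omega(w,Z_p'(Np,c))$. Using (14), we are left with $\Omega(\mathcal E,Z_pc)=0$ for all $c$. Since $\mathcal E\in T$ and $p$ is small, $\mathcal E=0$. So $\psi=e^{it}u$ solves (1).

### Asymptotics

Put $W=e^{it}Q_p$ and $R=e^{it}w$. Then $W$ has the form (2), with
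$$\gamma=\theta-\int_0^t\omega\,ds,\qquad D=y-2\int_0^tv\,ds.$$
Since $(\dot\gamma,\dot D,\dot\omega,\dot v)=m$, (18) gives $|\dot\pi|\lesssim\varepsilon^2\langle t\rangle^{-3}$. This proves the claim about $\pi$. The two bounds on $R$ follow from (18) and (8).

Finally, $\dot w=Aw+(Vw+F)$, where $w(0)\in\Sigma$ and $Vw+F\in\mathcal Y$ by Lemma 2(b). By Lemma 2(a), $e^{-it\Delta}R(t)=U(-t)w(t)$ converges in $H^1$. This proves (4), and Theorem A. ∎

## 7. Proof of Theorem B

### Step 1: symmetries

For $q=(\theta_1,y_1,\omega_1,v_1)$, with $\alpha_1^2=1+\omega_1+|v_1|^2$, let
$$G_qf=e^{i(\theta_1+v_1\cdot x)}\alpha_1f(\alpha_1(x-y_1)).$$
Then $G_qQ=Q_q$, and $G_qG_p=G_{q\circ p}$ for a smooth group law $\circ$.

Let $u$ be a solution from §6, and let $q$ be small. By the symmetries of (1),
$$u^q(t)=G_{q+tNq}\,u(\alpha_1^2t)$$
is also a solution. The operators $G_{q+tNq}$ are bounded on $H^1$ and $L^\infty$, uniformly in $t$. In particular, (18) gives
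$$\|u^q(t)-Q_{q+tNq}\|_{H^1}\lesssim\varepsilon. \tag{20}$$

The same symmetry maps free waves to free waves, so the statements about $R$ in (4) persist. Substitution in (2) shows that the new path satisfies, with $s=\alpha_1^2t$,
$$v^q=v_1+\alpha_1v(s),\qquad\alpha^q=\alpha_1\alpha(s),\qquad\dot D^q=\alpha_1\dot D(s),$$
$$\dot\gamma^q=\alpha_1^2\dot\gamma(s)-\alpha_1^3\,\dot v(s)\cdot(y_1+2v_1t).$$
Thus $|\dot\pi^q|\lesssim\varepsilon^2\langle t\rangle^{-2}$, and all of (4) holds for $e^{it}u^q$. Its initial soliton is $Q_{q\circ p(0)}$.

### Step 2: existence of $h$

Let $r\in\mathcal B_\delta\cap\tilde{\mathcal S}$ and $\varepsilon=\|r\|_\Sigma$, with $\delta$ much smaller than the radius allowed in Theorem A. For small $(q,h)\in\mathbb R^9$, put
$$g=G_q^{-1}(Q+r+he_+)-Q.$$
Theorem A applies to the data $Q+g$ as soon as $Pg=\Phi((I-P)g)$.

The map $(q,h)\mapsto g\in\Sigma$ is continuous, and $\|g\|_\Sigma\lesssim\varepsilon+|q|+|h|$. Since $P$ has a Schwartz kernel,
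$$\|P(G_q^{-1}-I)f\|_\Sigma\lesssim|q|\,\|f\|_2. \tag{21}$$
Together with (3), this gives
$$Pg-\Phi((I-P)g)=P_0r-Z_0q+he_++O\big((\varepsilon+|q|+|h|)^2\big).$$
The map $(q,h)\mapsto Z_0q-he_+$ is an isomorphism onto $\operatorname{ran}P$. Brouwer's theorem therefore gives a zero of the left side with $|q|+|h|\lesssim\varepsilon$. Applying $P_+$ shows that $|h|\lesssim\varepsilon^2$.

Choose one such zero for each $r$; this defines $h(r)$. By Step 1, the solution with data $\psi_0=Q+r+h(r)e_+$ satisfies (4). Its initial parameter $p'=q\circ p(0)$ is $O(\varepsilon)$.

The map $G_q$ multiplies $\Omega$ by a constant and sends $\operatorname{ran}Z_p$ onto $\operatorname{ran}Z_{q\circ p}$. So (19) gives
$$\Omega(\psi_0-Q_{p'},Z_{p'}c)=0\qquad\text{for all }c.$$
By the implicit function theorem, this system has only one small solution $p'$. If $r\in\mathcal S$, then $p'=0$ is a solution. Hence $\pi(0)=(0,0,0,1)$ in that case.

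### Step 3: the Lipschitz bound

We use the exponential weights familiar from centre manifold theory. All norms in this step are $H^1$ norms.

Let $(q,h)$ and $(\tilde q,\tilde h)$ correspond to $r$ and $\tilde r$. Let $u$ and $\tilde u$ be the solutions with data $G_q^{-1}(Q+r+he_+)$ and $G_q^{-1}(Q+\tilde r+\tilde he_+)$. Write $G_q^{-1}G_{\tilde q}=G_{q'}$, so that $|q'|\lesssim\delta$, and put $q_n=q'+nNq'$. By (20), for integers $n\ge0$,
$$u(n)=Q+O(\delta),\qquad d_n:=\tilde u(n)-u(n)=Q_{q_n}-Q+O(\delta).$$

Fix a small $\eta>0$ and assume $\delta\le\eta^2$. Let $n_*\le\infty$ be the first index with $|q_n|\ge\eta$. Then $\|d_n\|\lesssim\eta$ for $n\le n_*$. If $n_*$ is finite, then $d_{n_*}=Z_0q_{n_*}+O(\eta^2)$. Since $Z_0$ is injective and $P_+Z_0=0$, it follows that
$$\|P_+d_{n_*}\|\lesssim\eta^2\lesssim\|d_{n_*}\|^2. \tag{22}$$

The time-one map of $\dot u=\mathcal F(u)$ is $C^2$ near $Q$ in $H^1$, with derivative $e^{\mathcal L}$ at $Q$. This is standard local theory: the Duhamel equation is solved by contraction in a free Strichartz space [C, Ch. 4], and its nonlinearity is a bounded trilinear map there. Therefore, for $n<n_*$,
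$$d_{n+1}=e^{\mathcal L}d_n+O(b_n),\qquad b_n:=(\delta+\|d_n\|)\|d_n\|.$$

Iterate the $I-P_+$ component forward, using (12). Iterate the $P_+$ component backward, using (22) if $n_*<\infty$ and the boundedness of $d_n$ otherwise. For $n\le n_*$ this gives
$$\|(I-P_+)d_n\|\lesssim\langle n\rangle\|d_0\|+\sum_{j<n}\langle n-j\rangle b_j,\qquad\|P_+d_n\|\lesssim\sum_{n\le j\le n_*}e^{-\sigma(j-n)}b_j.$$

The finite quantity $\mu=\sup_{n\le n_*}e^{-\sigma n/3}\|d_n\|$ thus satisfies $\mu\lesssim\|d_0\|+\eta\mu$. For $\eta$ small, we get $\mu\lesssim\|d_0\|\lesssim\delta$. The second inequality, at $n=0$, now yields
$$\|P_+d_0\|\lesssim\delta\mu+\mu^2\lesssim\delta\|d_0\|.$$

Finally, $d_0=G_q^{-1}\big(\tilde r-r+(\tilde h-h)e_+\big)$ and $P_+(\tilde r-r)=0$. By (21),
$$|\tilde h-h|\lesssim\delta\big(\|\tilde r-r\|+|\tilde h-h|\big).$$
Absorbing the last term proves Theorem B. ∎

## References

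[A] S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151–218.

[B1] M. Beceanu, *A centre-stable manifold for the focussing cubic NLS in $\mathbb R^{1+3}$*, Comm. Math. Phys. 280 (2008), 145–205.

[B2] M. Beceanu, *A critical centre-stable manifold for Schrödinger's equation in three dimensions*, Comm. Pure Appl. Math. 65 (2012); arXiv:0909.1180.

[B3] M. Beceanu, *New estimates for a time-dependent Schrödinger equation*, Duke Math. J. 159 (2011); arXiv:0909.4029.

[BP] V. Buslaev and G. Perelman, *Scattering for the nonlinear Schrödinger equation: states that are close to a soliton*, St. Petersburg Math. J. 4 (1993), 1111–1142.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CHS] O. Costin, M. Huang and W. Schlag, *On the spectral properties of $L_\pm$ in three dimensions*, Nonlinearity 25 (2012); arXiv:1107.0323.

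[CMM] R. Côte, Y. Martel and F. Merle, *Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations*, Rev. Mat. Iberoam. 27 (2011), 273–302.

[GLS] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[K] T. Kim, *Absence of non-threshold embedded eigenvalues for nonlinear Schrödinger equations*, arXiv:2610.26111.

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[LY] D. Li and K. Yang, *On the gap property of a linearized NLS operator*, arXiv:2110.14393.

[MS] J. Marzuola and G. Simpson, *Spectral analysis for matrix Hamiltonian operators*, Nonlinearity 24 (2011), 389–429.

[NS] K. Nakanishi and W. Schlag, *Global dynamics above the ground state energy for the cubic NLS equation in 3D*, Calc. Var. PDE 44 (2012); arXiv:1007.4025.

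[P] G. Perelman, *On the formation of singularities in solutions of the critical nonlinear Schrödinger equation*, Ann. Henri Poincaré 2 (2001), 605–673.

[S] W. Schlag, *Stable manifolds for an orbitally unstable NLS*, arXiv:math/0405435; published in Ann. of Math. 169 (2009), 139–227. Numbering refers to the arXiv version.

[SW] A. Soffer and M. Weinstein, *Multichannel nonlinear scattering for nonintegrable equations*, Comm. Math. Phys. 133 (1990), 119–146.

[W] M. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
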